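# Strategic Batteries with Nonlinear Supply Curves: Sharp Price of Anarchy Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anunrojwong, Balseiro, Besbes and Xu proved that $n$ strategic batteries in a two-settlement electricity market have Price of Anarchy (PoA) at most $1+1/(n(n+2))$ when the inverse supply curve is linear. We remove linearity. The curve may be any increasing function whose slopes vary by a factor of at most $\kappa$, and demand may have any joint distribution with finite variances. When virtual bidding equates day-ahead and expected real-time prices, the worst-case PoA is exactly
$$1+\frac{\kappa(1+\ln\kappa)}{n(n+2\kappa)},$$
and we also find the exact best case.

In the original market, which has no virtual bidders, we determine the worst-case loss up to absolute constants, jointly in $n$, $\kappa$ and the share of fast generators. We also locate, up to a constant factor, the threshold beyond which batteries can raise generation cost. The linear bound fails for every smooth non-affine curve. For any such curve, a single battery can be worse than no battery if at least 85% of generators are fast.

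## 1. Introduction

A large battery moves the prices at which it trades, so its owner operates it differently from a system operator. Anunrojwong et al. (2024), henceforth ABBX, measure the resulting loss by the ratio of centralized to decentralized cost savings. Their main theorem places this ratio between $9/8$ and $4/3$ for one battery, and bounds it by $1+1/(n(n+2))$ for $n$ batteries.

These bounds hold for every demand distribution, but they require a linear inverse supply curve. Actual curves steepen at high load, and ABBX treat that case numerically. Jiang et al. (2026) have since shown that convexity alone gives no finite bound. This leaves a quantitative question:

> *How much of the value of storage can strategic behavior destroy, as a function of the nonlinearity of supply and the number of batteries?*

We measure nonlinearity by the ratio $\kappa$ of the largest to the smallest slope of the curve. Nonlinearity has two effects. It changes the return to withholding, and under uncertainty it opens a gap between day-ahead (DA) and expected real-time (RT) prices. We quantify both.

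### 1.1. Summary of Main Contributions

**Exact Bounds When Prices Converge.** Theorem 1 gives the exact best and worst PoA for all $n$ and $\kappa$ when virtual bidders close the DA–RT gap. The key step shows that the excess cost is at most $(1+\ln\kappa)/2$ times the profit of one battery.

**The Baseline Market.** Theorem 2 treats the market of ABBX with only the supply curve changed. If $k$ is the share of fast generators, the worst-case loss acquires a second term, of order
$$\frac{k}{1-k}\cdot\frac{\kappa(1+\ln\kappa)}{n^2}.$$
The upper and lower bounds match up to absolute constants. In particular, the $1/n^2$ rate of ABBX holds for every curve with finite $\kappa$, uniformly over demand distributions.

**Linearity Is Necessary for the Original Constant.** Theorem 3 shows that every smooth non-affine curve violates the bound $1+1/(n(n+2))$. It also computes the worst case in the limit $\kappa\downarrow1$, which differs from its value at $\kappa=1$.

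### 1.2. Related Work

**Efficiency of Strategic Storage.** The model and the metric are those of ABBX. The closest later work is Jiang et al. (2026), who study a single settlement. They extend the linear bounds to continuous time and convex operating constraints. For one battery facing deterministic two-level demand, they prove that PoA is unbounded over convex prices, at most $2$ for monomial prices, and $27/19$ in the worst quadratic case. Our nonlinear bounds allow stochastic demand, competition and two settlements, but no operating constraints.

**Storage That Reduces Welfare.** Storage can reduce welfare when generators are strategic (Sioshansi 2014) or when its owner holds financial transmission rights (Davoudi et al. 2026). Our examples have neither feature.

**Cournot Competition with Nonlinear Demand.** For a single good, Anderson and Renault (2003) bound deadweight loss relative to profit under curvature restrictions. Tsitsiklis and Xu (2014) bound efficiency under convex demand in terms of a ratio of slopes. Condorelli and Szentes (2022) characterize the attainable divisions of surplus. The extremal role of unit-elastic residual demand is known from this literature, and our examples use it. Our existence argument maximizes the weighted sum of profit and surplus studied by Bergstrom and Varian (1985). For one good, existence without concavity goes back to McManus (1964).

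## 2. Model

**Demand and Batteries.** Net demand $D=(D_1,\dots,D_T)$ is square-integrable with mean $\mu$. Write $\langle f,g\rangle=\sum_t\mathbb E[f_tg_t]$. Let $\mathcal Q$ be the Hilbert space of square-integrable processes $q$ such that $q_t$ depends only on $D_1,\dots,D_t$ and $\sum_tq_t=0$ almost surely. Let $\mathcal X\subset\mathcal Q$ consist of the deterministic ones. Battery $i\in\{1,\dots,n\}$ chooses a DA sale $x_i\in\mathcal X$ and a physical discharge $q_i\in\mathcal Q$. It sells $q_i-x_i$ in real time.

**Supply.** A share $k\in(0,1)$ of generators is fast; ABBX call it $k_f$. The inverse supply curve $p:\mathbb R\to\mathbb R$ has *slope ratio at most $\kappa$*. This means that, after rescaling prices,
$$1\le\frac{p(w')-p(w)}{w'-w}\le\kappa\qquad\text{for all }w\ne w'.$$
Let $C$ be an antiderivative of $p$.

**Prices and Generation Cost.** Let $X$ be the aggregate DA sale and $Q=\sum_iq_i$. Prices are $\lambda_t^{DA}=p(w_t^{DA})$ and $\lambda_t^{RT}=p(w_t^{RT})$, where
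$$w^{DA}=\mu-X,\qquad w^{RT}=w^{DA}+\frac{D-\mu-(Q-X)}{k}.$$
Battery $i$ earns $\langle\lambda^{DA},x_i\rangle+\langle\lambda^{RT},q_i-x_i\rangle$. Generation cost is
$$\mathrm{Cost}(X,Q)=\sum_t\mathbb E\big[(1-k)C(w_t^{DA})+kC(w_t^{RT})\big].$$

**Two Markets.** In the *baseline market*, $X=\sum_ix_i$. In the *converged market*, competitive virtual bidders sell an additional $y\in\mathbb R^T$ day-ahead and buy it back in real time. Their position adjusts to the batteries' policies so that $\lambda_t^{DA}=\mathbb E\lambda_t^{RT}$ for all $t$.

**Price of Anarchy.** In either market we compare no batteries (NB), cost-minimizing batteries (CN), and a pure Nash equilibrium (DCN). Set
$$W=\mathrm{Cost(NB)}-\mathrm{Cost(DCN)},\qquad L=\mathrm{Cost(DCN)}-\mathrm{Cost(CN)}.$$
We assume that storage has value, so $W+L>0$. Then $\mathrm{PoA}=1+L/W$, with $\mathrm{PoA}=\infty$ if $W\le0$. Throughout,
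$$c=\frac{1+\ln\kappa}{2},\qquad N=n+\frac{n^2}{2\kappa},\qquad \varepsilon=\frac cN=\frac{\kappa(1+\ln\kappa)}{n(n+2\kappa)}.$$

### 2.1. Discussion of Model Assumptions

**Symmetry.** The curve may have kinks, so equilibria need not be symmetric. However, prices depend only on aggregates. The condition that battery $i$ gains nothing by moving the aggregate to a given value is therefore affine in its own policy. Averaging over $i$ shows that the equal split of an equilibrium aggregate is again an equilibrium, with the same cost. It thus suffices to bound symmetric equilibria.

**Levels.** Translating the curve together with demand, or adding a constant to all prices, changes neither profits nor $W$ nor $L$. Demand in our examples can therefore be taken positive.

## 3. Comparing Generation Costs When Prices Converge

**Theorem 1 (Exact Bounds).** *Every equilibrium of the converged market satisfies*
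$$1+\frac{1}{\kappa\,[\,3+\ln\kappa+4\sqrt\kappa\,(n-1)+\kappa(n-1)^2\,]}\;\le\;\mathrm{PoA}\;\le\;1+\frac{\kappa(1+\ln\kappa)}{n(n+2\kappa)}.$$
*Both bounds are best possible for every $n\ge1$, $\kappa\ge1$ and $k\in(0,1)$. An equilibrium exists whenever demand has finite support.*

At $\kappa=1$ both sides equal $1+1/(n(n+2))$. This is the value ABBX obtain as the number of virtual bidders tends to infinity.

Call a differentiable function $f$ on a Hilbert space *regular* if, for all $z$ and $h$,
$$\tfrac12\|h\|^2\le f(z)+\langle\nabla f(z),h\rangle-f(z+h)\le\tfrac\kappa2\|h\|^2.\tag{1}$$
Such an $f$ attains its maximum $f^*$ at a point $z^*$, and (1) gives
$$\max\Big\{\tfrac1{2\kappa}\|\nabla f(z)\|^2,\ \tfrac12\|z-z^*\|^2\Big\}\le f^*-f(z)\le\tfrac12\|\nabla f(z)\|^2.\tag{2}$$
For $u=\nabla f(z)-\nabla f(z+h)$ we have the standard inequalities
$$\|h\|^2\le\langle u,h\rangle\le\kappa\|h\|^2,\qquad\|u\|^2\le\kappa\langle u,h\rangle.\tag{3}$$
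For the last one, apply (2) to $f-\langle\nabla f(z),\cdot\rangle$ at $z+h$, exchange the two points, and add.

**Lemma 1 (Loss Versus Profit).** *Let $f$ be regular, and suppose $\langle\nabla f(y),y\rangle\le\pi$ for all $y$. Fix $z$ and put $P=\nabla f(z)$.*

*(a) We have $f^*-f(z)\le(c+\frac12)\pi+\frac1{2\kappa}\|P\|^2-\langle P,z\rangle$.*

*(b) If $\langle P,z\rangle=\pi$, then*
$$\|z\|^2\le\pi\le\kappa\|z\|^2,\qquad\pi\le\|P\|^2\le\kappa\pi,\qquad f^*-f(z)\le c\pi.$$

*Proof.* (a) Taking $y=0$ shows $\pi\ge0$, and by a limiting argument we may assume $\pi>0$. Fix a unit vector $e$, and let $s_1=\sqrt{\pi/\kappa}$ and $s_2=\sqrt\pi$. We bound $f(se)$ on three ranges of $s$.

For $0\le s\le s_1$, concavity gives
$$f(se)\le f(z)-\langle P,z\rangle+s_1\|P\|\le f(z)-\langle P,z\rangle+\tfrac\pi2+\tfrac1{2\kappa}\|P\|^2.$$
By hypothesis, $\frac{d}{ds}f(se)\le\pi/s$. So on $[s_1,s_2]$ the function rises by at most $\frac\pi2\ln\kappa$. For $s\ge s_2$ its derivative is at most $\sqrt\pi-(s-s_2)$ by (3), so it rises by at most a further $\pi/2$. Adding the three bounds proves (a).

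(b) For $0<t<1$, (3) gives $\pi\ge\langle\nabla f(tz),tz\rangle\ge t\pi+t(1-t)\|z\|^2$. Dividing by $1-t$ and letting $t\uparrow1$ yields $\|z\|^2\le\pi$.

Next, fix $h$ and let $u_t=(P-\nabla f(z+th))/t$. By (3), $\|u_t-\frac\kappa2h\|\le\frac\kappa2\|h\|$. The hypothesis at $y=z+th$ gives
$$\langle P,h\rangle\le\langle u_t,z\rangle+t\langle u_t,h\rangle\le\tfrac\kappa2\langle h,z\rangle+\tfrac\kappa2\|h\|\|z\|+t\kappa\|h\|^2.$$
Let $t\downarrow0$. Since $h$ is arbitrary, $\|P-\frac\kappa2z\|\le\frac\kappa2\|z\|$, which says $\|P\|^2\le\kappa\pi$.

The other two norm bounds follow from $\pi\le\|P\|\|z\|$. The last claim follows from (a). ∎

*Proof of Theorem 1.* We first reduce the market to a game in physical discharges. The gradient of $\mathrm{Cost}$ in $X$ is $-(1-k)(\lambda^{DA}-\mathbb E\lambda^{RT})$. Prices therefore converge exactly at the unique $X$ attaining
$$\Phi(Q)=\min_{X\in\mathbb R^T}\mathrm{Cost}(X,Q).$$
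At that $X$, and for $(x,h)\in\mathbb R^T\times\mathcal Q$, the quantity
$$\mathrm{Cost}(X+x,Q+h)-\mathrm{Cost}(X,Q)+\langle\lambda^{RT},h\rangle$$
lies between $\frac12$ and $\frac\kappa2$ times $(1-k)\|x\|^2+\|h-(1-k)x\|^2/k$. This quadratic is minimized at $x=\mathbb Eh$, with value
$$\|h\|_*^2=\|\mathbb Eh\|^2+\|h-\mathbb Eh\|^2/k.$$
Hence $V(Q)=\Phi(0)-\Phi(Q)$ is regular on $(\mathcal Q,\|\cdot\|_*)$, with derivative $h\mapsto\langle\lambda^{RT},h\rangle$. We use this norm and its inner product for the rest of the proof. Because prices converge, battery $i$ earns $\langle\nabla V(Q),q_i\rangle$.

*Upper bound.* Let each battery play $z$ and earn $\pi$. Lemma 1(b) applies to $f(y)=V((n-1)z+y)$. Together with (1), it gives
$$L\le c\pi,\qquad W=V(nz)\ge n\pi+\tfrac{n^2}2\|z\|^2\ge N\pi.$$
If $\pi=0$, then $z=0$ and $W=L=0$, which is excluded. Thus $W>0$ and $L/W\le\varepsilon$.

*Lower bound.* By (2) and Lemma 1(b), $L\ge\pi/(2\kappa)$. Let $g(t)=\langle\nabla f(tz),z\rangle$. Then $g(t)\le\pi/t$ for $t>0$, and $g$ is Lipschitz with constant $\kappa\|z\|^2\le\kappa\pi$. So $g(t)\le\pi(2\sqrt\kappa-\kappa t)$ for $t\le\kappa^{-1/2}$. Therefore
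$$W=\int_{1-n}^1g(t)\,dt\le\frac\pi2\big[3+\ln\kappa+4\sqrt\kappa(n-1)+\kappa(n-1)^2\big].$$

*Existence.* Let $\Pi(Y)=\langle\nabla V(Y),Y\rangle$. The continuous function $\Pi+(n-1)V$ is at most $nV$, so it tends to $-\infty$ at infinity. If demand has finite support, $\mathcal Q$ is finite-dimensional and this function has a maximizer $Q$. Let each battery play $Q/n$. A battery that moves the aggregate to $Y$ earns
$$\frac{\Pi(Y)+(n-1)\langle\nabla V(Y),Y-Q\rangle}{n}\le\frac{\Pi(Y)+(n-1)(V(Y)-V(Q))}{n}\le\frac{\Pi(Q)}n.$$
So this profile is an equilibrium. Tightness is proved in Appendix A. ∎

First-order conditions and (2) alone would give $L\le\kappa\pi/2$. The logarithm comes from using large deviations as well. As an illustration, for $\kappa=2$ the worst PoA is about $1.677$ with one battery and $1.075$ with five.

## 4. Comparing Generation Costs in the Baseline Market

Without virtual bidders, a battery can profit from the DA–RT gap, and it will distort its physical dispatch to protect that profit. Let $\overline{\mathrm{PoA}}(n,k,\kappa)$ be the supremum of PoA in the baseline market over all horizons, demand distributions, curves of slope ratio at most $\kappa$, and equilibria. Define
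$$r=\frac{k\kappa}{(1-k)n^2},\qquad\xi=r\,(1+\ln\kappa),\qquad\eta=r\,(1+\ln\min\{n,\kappa\}).$$

**Theorem 2 (Baseline Market).** *Let $\kappa>1$.*

*(a) If $\eta\le1/400$, then $\overline{\mathrm{PoA}}\le1+\max\{9\varepsilon,108\xi\}$.*

*(b) For fixed $n$ and $\kappa$, $\overline{\mathrm{PoA}}\to1+\varepsilon$ as $k\downarrow0$.*

*(c) For all parameters, $\overline{\mathrm{PoA}}\ge1+\max\{\varepsilon,\xi/200\}$.*

*(d) If $\eta\ge2400$, some instance has an equilibrium with $\mathrm{Cost(DCN)}>\mathrm{Cost(NB)}$.*

Thus $\overline{\mathrm{PoA}}-1$ has order $\varepsilon+\xi$ when $\eta$ is small, and is infinite when $\eta$ is large. We have not optimized the constants. Parts (c) and (d) are proved in Appendix B.

*Proof of (a) and (b).* Write battery $i$'s RT sale as $kv_i$, and let $S=X+\sum_iv_i$ and $\tilde D=\mu+(D-\mu)/k$. The cost saving is $(1-k)V_1(X)+kV_2(S)$, where
$$V_1(X)=\sum_t\big[C(\mu_t)-C(\mu_t-X_t)\big],\qquad V_2(S)=\sum_t\mathbb E\big[C(\tilde D_t)-C(\tilde D_t-S_t)\big].$$
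These functions are regular on $\mathcal X$ and $\mathcal Q$ in the original norm. Battery $i$ earns $\langle\nabla V_1(X),x_i\rangle+k\langle\nabla V_2(S),v_i\rangle$. The planner chooses $X$ and $S$ independently, so
$$L=(1-k)L_1+kL_2,\qquad L_1=V_1^*-V_1(X),\qquad L_2=V_2^*-V_2(S).$$

Fix a symmetric equilibrium $(x,v)$. Put
$$s=x+v,\qquad P=\nabla V_1(nx),\qquad B=\nabla V_2(ns),\qquad A=P-k\,\mathbb EB,$$
$$a=\langle A,x\rangle,\qquad b=\langle B,v\rangle,\qquad\gamma=\langle B,x\rangle.$$
Each battery earns $\pi=a+k\gamma+kb$.

*Step 1: three deviations.* A battery can change $v$ alone. Lemma 1(b) for $y\mapsto V_2(ns-v+y)$ gives
$$\|v\|^2\le b\le\kappa\|v\|^2,\qquad\|B\|^2\le\kappa b,\qquad L_2\le cb.\tag{4}$$
It can change $x$ while keeping $x+v$ fixed. Lemma 1(b) for $f(y)=V_1((n-1)x+y)-k\langle B,y\rangle$ gives
$$\|x\|^2\le a\le\kappa\|x\|^2,\qquad\|A\|^2\le\kappa a,\qquad f^*-f(x)\le ca.\tag{5}$$
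It can also trade only day-ahead, so Lemma 1(a) applies to $y\mapsto V_1((n-1)x+y)$. Since $\|P\|^2\le2\kappa(a+k^2b)$, we get
$$L_1\le(c+\tfrac12)a+(c-\tfrac12)k\gamma+(c+\tfrac12+k)kb.$$
Let $M=(1-k)a+kb$. Using $c\ge\frac12$ and $L_2\le cb$,
$$L\le c\,(3M+k\gamma_+),\qquad\text{where }\gamma_+=\max\{\gamma,0\}.\tag{6}$$

*Step 2: the saving.* By (1),
$$W\ge(1-k)\Big[n\langle A+kB,x\rangle+\tfrac{n^2}2\|x\|^2\Big]+k\Big[n\langle B,s\rangle+\tfrac{n^2}2\|s\|^2\Big].\tag{7}$$
We have $\kappa\|x\|^2\ge a$ and $\kappa\|s\|^2\ge2\langle B,s\rangle-\|B\|^2/\kappa\ge b+2\gamma$. Hence
$$W\ge NM+N'k\gamma,\qquad N'=n(2-k)+n^2/\kappa\in[N,2N].\tag{8}$$
Let $R=k\kappa\|x\|^2$. By (4), $k|\gamma|\le\sqrt{MR}$.

If $\gamma\ge0$, then (6) and (8) give $L\le3\varepsilon W$. If $\gamma<0$ and $M\ge9R$, then $W\ge NM/3$, and so $L\le9\varepsilon W$.

*Step 3: the case $\gamma<0$ and $M<9R$.* Let $U=(1-k)n^2\|x\|^2/2$, so that $R=2rU$. By (6), $L\le27cR=27\xi U$. It remains to show $W\ge U/4$.

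Suppose $n\ge\kappa$, so that $\eta=\xi$. Applying (2) to $V_1$ at $0$ and at $nx$ gives $\frac12\|nx\|^2\le2V_1^*+2L_1$. Hence $U\le2(W+L)+2L$, and
$$W\ge(\tfrac12-54\eta)U\ge U/4.$$

Suppose instead that $n<\kappa$. Define the nondecreasing functions
$$g_1(t)=\langle\nabla V_1((n-t)x),x\rangle,\qquad g_2(t)=k\langle\nabla V_2((n-t)s),s\rangle.$$
Both satisfy $g_j(0)\ge k\gamma\ge-3R$. The deviations $((1-t)x,0)$ and $(0,(1-t)s)$ give
$$(1-t)g_j(t)\le\pi\le M+ka\le10R.$$
Using the first bound for $0\le t\le13/3$ and the second for larger $t$, we get $g_j(t)\ge-16R/(1+t)$. By (3),
$$g_1(t)\ge g_1(t/2)+\tfrac t2\|x\|^2\ge\tfrac t2\|x\|^2-\frac{32R}{1+t}.$$
Therefore
$$W=\int_0^n\big[(1-k)g_1(t)+g_2(t)\big]dt\ge\tfrac U2-48R\ln(1+n)\ge(\tfrac12-96\eta)U\ge U/4.$$

In every case $L\le\max\{9\varepsilon,108\xi\}\,W$. Since $W+L>0$, this forces $W>0$ and proves (a).

*Step 4: the limit $k\downarrow0$.* Here implied constants depend only on $\kappa$. By (4) and (5), $k|\gamma|\le k\sqrt{\kappa ab}=O(\sqrt k)M$. So (8) gives $W\ge(1-O(\sqrt k))NM$. By (5) and (2),
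$$L_1\le ca+k\|B\|\sqrt{2L_1}\le ca+\sqrt k\,(L_1+\kappa kb/2).$$
Hence $L\le(1+O(\sqrt k))cM$. Together with part (c), this proves (b). ∎

Theorems 1 and 2 show what virtual bidding achieves when supply is far from linear. For fixed $k$ and large $\kappa$, guaranteeing a PoA close to one takes on the order of $\ln\kappa$ batteries in the converged market. It takes on the order of $\sqrt{\kappa\ln\kappa}$ batteries in the baseline market.

### 4.1. Nearly Linear Supply Curves

One might expect the bound of ABBX to hold approximately for nearly linear curves. It does not. Define the quadratic forms
$$\mathcal L(x,v)=(1-k)(x+kv)^2+kv^2,$$
$$\mathcal W(x,v)=n(n+2-2k)x^2+2kn(n+2-k)xv+kn(n+2)v^2.$$
The determinant of $\mathcal W$ is $kn^2\Delta$, where $\Delta=(1-k)(n+2-k)^2-k^2$.

**Theorem 3 (Linearity Is Necessary).** *Fix a $C^2$ curve $p$ with finite slope ratio that is not affine on $(0,\infty)$. Consider the equilibria of the baseline market over all two-period demand distributions.*

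*(a) The supremum of PoA is at least $1+\dfrac1{(1-k)\,n(n+2)}$.*

*(b) If $\Delta<0$, some equilibrium has $\mathrm{Cost(DCN)}>\mathrm{Cost(NB)}$.*

*(c) If $\Delta>0$, the supremum is at least $1+\Lambda$, where $\Lambda=\max_{(x,v)\ne0}\mathcal L/\mathcal W$. This is sharp: $\overline{\mathrm{PoA}}(n,k,\kappa)\to1+\Lambda$ as $\kappa\downarrow1$.*

The proof is in Appendix B. For one battery, $\Delta<0$ whenever $k\ge0.85$. This includes the value $k=0.89$ that ABBX estimate for California. At their Texas value $k=0.60$, we get $1+\Lambda\approx1.96$.

The examples have nearly flat mean demand and uncertainty that is revealed too late to be smoothed. They concern the distribution-free guarantee, and do not contradict the calibrated experiments of ABBX.

## 5. Conclusion

The efficiency of battery competition does not depend on linear supply. With converged prices, the worst case has a closed form that grows logarithmically in the slope ratio. Without convergence, the loss still decays as $1/n^2$, but a small number of batteries can raise generation cost.

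Three questions remain open. Outside the limits $k\downarrow0$ and $\kappa\downarrow1$, we determine the baseline worst case only up to absolute constants. Our baseline bounds cover every pure equilibrium, but we do not prove that one always exists in that market. Finally, the examples for Theorems 1 and 2 use curves that are not convex, so convex curves may admit smaller bounds.

## References

Anderson, S. P., and R. Renault (2003). Efficiency and surplus bounds in Cournot competition. *Journal of Economic Theory* 113.

Anunrojwong, J., S. R. Balseiro, O. Besbes, and B. Xu (2024). Battery operations in electricity markets: Strategic behavior and distortions. arXiv:2406.18685.

Bergstrom, T. C., and H. R. Varian (1985). Two remarks on Cournot equilibria. *Economics Letters* 19.

Condorelli, D., and B. Szentes (2022). Surplus sharing in Cournot oligopoly. *Theoretical Economics* 17, 955–975.

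Davoudi, M., M. Mou, and J. Qin (2026). Extended version: Storage-based strategic manipulation of constraint-binding patterns in power networks. arXiv:2609.15755.

Jiang, Z., X. Nie, and S. Skoulakis (2026). The welfare gap of strategic storage: Universal bounds and price non-linearity. arXiv:2602.19660.

McManus, M. (1964). Equilibrium, numbers and size in Cournot oligopoly. *Yorkshire Bulletin of Economic and Social Research* 16.

Sioshansi, R. (2014). When energy storage reduces social welfare. *Energy Economics* 41.

Tsitsiklis, J. N., and Y. Xu (2014). Efficiency loss in a Cournot oligopoly with convex market demand. *Journal of Mathematical Economics* 53. arXiv:1203.6675.

## Appendix A. Proofs for Section 3

*Proof of tightness in Theorem 1.* We construct profiles that are equilibria of both markets and have the same $W$ and $L$ in each.

*The curve.* Define
$$F_+(y)=\begin{cases}\kappa+1-y,&y\le1,\\ \kappa/y,&1\le y\le\sqrt\kappa,\\ 2\sqrt\kappa-y,&y\ge\sqrt\kappa,\end{cases}\qquad F_-(y)=\begin{cases}2\sqrt\kappa-\kappa y,&y\le\kappa^{-1/2},\\ 1/y,&\kappa^{-1/2}\le y\le1,\\ \kappa+1-\kappa y,&y\ge1.\end{cases}$$
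Both have slopes in $[-\kappa,-1]$ and satisfy $yF_\pm(y)\le F_\pm(1)$. For $\theta\in(0,1)$, let
$$F(y)=(1-\theta)F_\pm(y)+\theta F_\pm(1)(2-y),$$
and let $y^*>1$ be its zero. Redefine $F$ beyond $y^*$ by $F(y^*+t)=-F(y^*-t)$. Its slopes remain in $[-\kappa,-1]$, and for some $\delta>0$,
$$yF(y)\le F(1)-\delta(y-1)^2\qquad\text{for all }y.\tag{9}$$
For $y\le y^*$, the margin in (9) comes from the linear term. For $y>y^*$, use $yF(y)\le-(y-y^*)^2$.

Let $p(w)=F(y^*-w)$, which is odd, and let $C(w)=\int_0^wp\ge0$.

*Demand and policies.* Let $\zeta$ equal $1$ or $-1$ with probability $\omega/2$ each, and $0$ otherwise. Take $T=2$ and
$$D=k\zeta\,(y^*+n-1)\,(1,-1).$$
Each battery plays $x_i=0$ and $q_i=k\zeta(1,-1)$. By oddness, DA and expected RT prices are zero without any virtual position.

*Equilibrium.* Hold the virtual position at zero. Suppose that in period 1 a battery sells any $x\in\mathbb R$ day-ahead and any $kv$ in real time. Its DA revenue is $-xp(x)\le-C(x)-x^2/2$.

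If $\zeta=0$, its RT revenue is $-kvp(x+v)\le C(x)$, because $C$ is convex and nonnegative. If $\zeta=\pm1$, put $y=\zeta(x+v)$. By (9), its RT revenue is
$$kF(y)(y-\zeta x)\le k\Big[F(1)(1-\zeta x)+\frac{\kappa^2x^2}{4\delta}\Big].$$
Expected revenue in period 1 is therefore at most
$$k\omega F(1)-\frac{x^2}2+\frac{\omega\kappa^2x^2}{4\delta}.$$
For small $\omega$, this does not exceed the revenue $k\omega F(1)$ of the proposed policy. Period 2 is the mirror image. So the profile is an equilibrium of the baseline market.

The argument allowed unbalanced DA sales. A deviator could therefore itself take the position that restores price convergence, and so obtain any payoff available in the converged market. The profile is thus an equilibrium there too.

*Costs.* With no batteries, prices converge without a virtual position. In either market, the planner attains cost zero with $X=0$ and $Q=D$. Hence
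$$W=2k\omega\int_{1-n}^1F,\qquad L=2k\omega\int_1^{y^*}F.$$
Let $\theta\downarrow0$. For $F_+$, the two integrals tend to $\kappa N$ and $\kappa c$. For $F_-$, they tend to $\frac12[3+\ln\kappa+4\sqrt\kappa(n-1)+\kappa(n-1)^2]$ and $1/(2\kappa)$. These give the two bounds of the theorem. ∎

## Appendix B. Proofs for Section 4

### B.1. Nearly Linear Supply Curves

*Proof of Theorem 3.* Choose $\mu_0>0$ with $p''(\mu_0)\ne0$. Put $h=2p'(\mu_0)$ and $\tau_0=p''(\mu_0)/(2h)$. For fixed $\tau\in\mathbb R$ and small $\sigma>0$, let $D_1=\mu_0+2\tau\sigma^2$, and let $D_2=\mu_0\pm k\sigma$ with equal probabilities.

All policies are then deterministic, and we identify them with their first coordinates. Battery $i$ earns $x_iP_\sigma(X)+kv_iB_\sigma(S)$, where
$$P_\sigma(X)=p(D_1-X)-p(\mu_0+X),\qquad B_\sigma(S)=p(D_1-S)-\tfrac12\sum_\pm p(\mu_0\pm\sigma+S).$$
These are also the derivatives of $V_1$ and $V_2$. Taylor expansion gives
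$$P_\sigma(0)=h\tau\sigma^2+o(\sigma^2),\qquad B_\sigma(0)=h(\tau-\tau_0)\sigma^2+o(\sigma^2).$$

*A stationary profile.* With $s=x+v$, the symmetric first-order conditions are
$$P_\sigma(nx)+xP_\sigma'(nx)+kvB_\sigma'(ns)=0,\qquad B_\sigma(ns)+vB_\sigma'(ns)=0.$$
At $\sigma=0$ the origin solves them, with invertible Jacobian $-h\begin{pmatrix}n+1&k\\n&n+1\end{pmatrix}$. The implicit function theorem gives a solution $(x,v)=\sigma^2(\hat x,\hat v)+o(\sigma^2)$, where
$$(n+1)\hat x+k\hat v=\tau,\qquad n\hat x+(n+1)\hat v=\tau-\tau_0.\tag{10}$$

*It is an equilibrium.* On a small fixed ball around the origin, and for small $\sigma$, a battery's own Hessian is close to $-h\begin{pmatrix}2&k\\k&2k\end{pmatrix}$. This matrix is negative definite. So the stationary point is optimal in the ball, and its profit is nonnegative.

For larger deviations $(x',v')$, first take $\sigma=0$ with idle rivals. Then $V_1=V_2$, and concavity bounds the profit by
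$$V_1(x')+k\big[V_1(x'+v')-V_1(x')\big]\le-(1-k)x'^2-k(x'+v')^2.$$
Since $p$ is Lipschitz, restoring $\sigma$ and the rivals changes the profit by $o(1)(|x'|+|v'|)$, uniformly in the deviation. So for small $\sigma$, every deviation outside the ball loses money.

*Costs.* The derivatives of $P_\sigma$ and $B_\sigma$ equal $-h+o(1)$ at arguments of order $\sigma^2$. Hence
$$W+L=\tfrac{h\sigma^4}2\big[(1-k)\tau^2+k(\tau-\tau_0)^2+o(1)\big],\qquad L=\tfrac{h\sigma^4}2\big[\mathcal L(\hat x,\hat v)+o(1)\big].$$
In particular $W+L>0$. Subtracting and using (10) gives $W=\frac{h\sigma^4}2[\mathcal W(\hat x,\hat v)+o(1)]$.

As $\tau$ varies, $(\hat x,\hat v)$ runs over the line $\hat x-(n+1-k)\hat v=\tau_0$. Since $\tau_0\ne0$, this line meets all but one of the lines through the origin. It meets the line spanned by $(-k,1)$, where
$$\mathcal L(-k,1)=k,\qquad\mathcal W(-k,1)=k(1-k)n(n+2).$$
This proves (a). If $\Delta<0$, then $\mathcal W$ is negative on an open set of directions, which proves (b). The lower bound in (c) follows by continuity of $\mathcal L/\mathcal W$.

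*The limit $\kappa\downarrow1$.* Take any symmetric equilibrium of any instance. By (4) and (5),
$$\|A-x\|^2\le\kappa(\kappa-1)\|x\|^2,\qquad\|B-v\|^2\le\kappa(\kappa-1)\|v\|^2.$$
By (2), $2L\le(1-k)\|A+kB\|^2+k\|B\|^2$. Combining these bounds with (7) gives, uniformly as $\kappa\downarrow1$,
$$2L\le\mathcal L(x,v)+o(1)(\|x\|^2+\|v\|^2),\qquad2W\ge\mathcal W(x,v)-o(1)(\|x\|^2+\|v\|^2).$$
Here products in the two forms are read as inner products. Positive definiteness of $\mathcal W$ and the inequality $\mathcal L\le\Lambda\mathcal W$ carry over to Hilbert space arguments. Hence $\limsup\overline{\mathrm{PoA}}\le1+\Lambda$. Smooth non-affine curves exist for every $\kappa>1$, so the limit equals $1+\Lambda$. ∎

### B.2. Lower Bounds in the Baseline Market

*Proof of Theorem 2(c) and (d).* Appendix A gives $\overline{\mathrm{PoA}}\ge1+\varepsilon$. For the remaining claims we distinguish two cases.

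**Case 1: $k(\kappa-1)<14$.** Then $k\kappa<15$.

If $k\le\frac12$, then $r<30/n^2$. So $\eta<30$, and (d) is vacuous. Also $\varepsilon\ge(1+\ln\kappa)/(3n^2)\ge\xi/90$, which gives (c).

If $k>\frac12$, then $\kappa<29$ and
$$\eta\le\xi<\frac{66}{(1-k)n^2}\le\frac{198}{(1-k)n(n+2)}.$$
Theorem 3(a) gives (c). If $\eta\ge2400$, then $(1-k)(n+2)^2\le9(1-k)n^2<\frac14<k^2$. So $\Delta<0$, and Theorem 3(b) gives (d).

**Case 2: $k(\kappa-1)\ge14$.** We first build a deterministic game in which one RT price has its own curve. We then realize that game with a single curve and random demand.

*The auxiliary game.* Put $H=(\kappa-1)/2$, so $kH\ge7$. Let
$$t_0=\min\{n,\sqrt H/2\},\qquad\ell=1+t_0/n\in[1,2].$$
Take $T=m+1$ with $m$ large, and define
$$\nu_1=-1-\frac{\ell-k}m,\qquad\nu_2=-1+\frac{n+1}m,\qquad\chi(t)=\frac H{1+2t_+},$$
$$j(w)=2H\min\{w_+,1\},\qquad g(w)=\nu_2+n+\chi(-n-w).$$
Both $j$ and $g$ are bounded, nondecreasing and $(\kappa-1)$-Lipschitz. The RT price curve in period $T$ is $w+g(w)$. All other price curves are $w+j(w)$. Demands and the common policy are as follows.

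| Period | Demand | $x_t$ | $v_t$ | $w_t^{DA}$ | $w_t^{RT}$ |
|---|---|---|---|---|---|
| $t\le m$ | $-1+n\ell/m$ | $\ell/m$ | $-1/m$ | $-1$ | $-1+n/m$ |
| $t=T$ | $-n\ell$ | $-\ell$ | $1$ | $0$ | $-n$ |

By the balance constraints, we may subtract $\nu_1$ from DA prices and $\nu_2$ from RT prices. It then suffices to show that no deviation gains in any single period. Let a deviation raise $x_t$ by $\alpha$ and $x_t+v_t$ by $\beta$, and put
$$\Omega=\alpha^2-k\alpha\beta+k\beta^2\ge\tfrac34\alpha^2.$$

*Periods $t\le m$.* The new DA and RT levels are $w=-1-\alpha$ and $w'=-1+n/m-\beta$. The new positions are $x'=\ell/m-1-w$ and $v'=w-w'+\delta$, where $\delta=(n-1)/m$. The gain is
$$-\Omega+j(w)x'+kj(w')v'.$$
The middle term is nonpositive. The last term is positive only if $w'>0$ and $v'>0$. In that case, for large $m$,
$$|\alpha|>1-\delta,\qquad x'+v'<0,\qquad j(w')\le j(w)+\kappa(\delta-v')_+.$$
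The gain is then at most $\kappa\delta^2-\frac34(1-\delta)^2$, which is negative for large $m$.

*Period $T$.* Let $d=\ell-\nu_1$, which lies in $(0,3.2]$ for $m\ge10$. Since $\chi(\beta)(1+\beta)-H=-|\beta|\chi(\beta)$, the gain is
$$d\alpha-\Omega-k\big(\beta+|\beta|\chi(\beta)\big)-k\alpha\chi(\beta)+j(-\alpha)(\alpha-\ell).$$
Note that $\beta+|\beta|\chi(\beta)\ge0$. There are three cases.

- If $\alpha\le0$, the gain is at most $H|\alpha|-2H|\alpha|\le0$.
- If $\alpha>0$ and $\beta\le0$, it is at most $(d-kH)\alpha\le0$.
- If $\alpha>0$ and $\beta>0$, then $\chi(\beta)(\alpha+\beta)\ge H\min\{\alpha,\frac12\}$. The gain is at most $d\alpha-\frac34\alpha^2-7\min\{\alpha,\frac12\}$. This is nonpositive because $d\le7$ and $d^2/3\le\frac72$.

So the profile is an equilibrium.

*Costs.* For large $m$,
$$V_1(X)=\tfrac12n^2\ell^2-n\ell+O(1/m)<2n^2.$$
Raising $S_T$ by $t\ge0$ and lowering each other coordinate by $t/m$ increases $V_2$ by $I(t)+O(1/m)$, where
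$$I(t)=\tfrac H2\ln(1+2t)-\tfrac12t^2.$$
The choice $t=t_0$ leads to $S=0$. Hence
$$V_2(S)=-I(t_0)+O(1/m),\qquad L\ge kI(\sqrt H/2)-O(1/m).$$
For $1\le t\le\sqrt H/2$,
$$I(t)\ge\tfrac{3H}8\ln(1+2t)>\tfrac\kappa6\ln(1+2t).$$
Moreover $3\ln(1+2n)\ge1+\ln n$, and $3\ln(1+\sqrt H)\ge1+\ln\kappa$ because $H\ge7$. So for large $m$,
$$L>(1-k)n^2\,\frac\xi{18},\qquad W<(1-k)n^2\Big(2-\frac\eta{18}\Big).$$
Mean demand is not constant, so $W+L>0$. Thus $\mathrm{PoA}\ge1+\xi/36$, and $W<0$ if $\eta\ge36$.

*Realization with one curve.* Fix $m$ and let $K=\sup|j|+\sup|g|$. For $\Theta>2\rho>0$, define $p(w)=w+e(w)$ by
$$e(w)=j(w),\qquad e(\pm\Theta+w)=g(w)\pm K\qquad\text{for }|w|\le\rho.$$
Interpolate $e$ linearly between these three intervals and keep it constant outside them. Then $e$ is nondecreasing and $|e|\le2K$. Given $\rho$, the curve $p$ has slopes in $[1,\kappa]$ once $\Theta$ is large.

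Keep the first $m$ demands, and let $D_T=-n\ell\pm k\Theta$ with equal probabilities. Nonanticipativity and balance force all policies to be deterministic. At a mean level $w$ with $|w|\le\rho$, the expected RT price in period $T$ is $w+g(w)$. So on any given bounded set of policies, profits and cost differences agree with those of the auxiliary game once $\rho$ is large.

Finally, a deviation $(x',v')$ earns at most
$$-\tfrac12\big(\|x'\|^2+k\|v'\|^2\big)+K'\big(\|x'\|+\|v'\|\big),$$
where $K'$ does not depend on $\rho$ or $\Theta$. Deviations outside a fixed bounded set therefore lose money, while the proposed policy earns a nonnegative profit. For large $\rho$, the profile is an equilibrium of the baseline market and satisfies the same bounds on $W$ and $L$. ∎
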